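\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{sub}{}[section]
\theoremstyle{plain}
\newtheorem{subsub}{}[sub]
\newcommand{\Ssect}[2]{\bigskip\begin{sub}\label{#2}\textsc{#1}\end{sub}}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ks}{{\mathcal S}}

\begin{document}
\def\contentsname{Summary}

\title{Fragmented deformations and Stein factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em fragmented deformation} of a primitive multiple curve $Y$ of
multiplicity $n$ separates $Y$ into $n$ disjoint smooth curves.

J.-M.~Dr\'ezet proved that these deformations are exactly the families of
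smooth curves parametrized by an {\em oblate star}, and that $Y$ has one if and
only if the ideal sheaf of $Y_{red}$ is generated by one global function.

We give a short proof of these results, without induction on $n$. The star is
given by the Stein factorization of the deformation, and its equation is found
by counting the global functions on $Y$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible projective curve over $\C$. A {\em primitive
multiple curve} with support $C$ is a projective Cohen-Macaulay scheme $Y$,
with $Y_{red}=C$, which is locally a subscheme of a smooth surface. The notion
goes back to C.~B\u anic\u a and O.~Forster \cite{BF}. These curves are
classified in \cite{BE} (double curves) and \cite{D1} (general case).

Write $\ki$ for the ideal sheaf of $C$ in $Y$, and $C_k$ for the subscheme
defined by $\ki^k$. The order of nilpotency $n$ of $\ki$ is the {\em
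multiplicity} of $Y$. We always assume that $n\geq 2$, so that $L=\ki/\ki^2$ is
a line bundle on $C$. The curve $Y$ is {\em simple} if
$\ki\simeq\ko_{C_{n-1}}$.

The deformations of $Y$ to curves with $n$ smooth components were studied by
Dr\'ezet in \cite{D3} and \cite{D4}. The first of these papers settles the case
of disjoint components. Our purpose is to give a simpler proof of its main
results.

\begin{sub}\label{defs}{\em Fragmented deformations and stars --}
Let $(S,P)$ be a germ of smooth curve. A {\em fragmented deformation} of $Y$ is
a flat proper morphism $\pi:\kc\to S$ such that
\begin{enumerate}
\item[--] the fiber $\kc_P$ is $Y$;
\item[--] every other fiber is a disjoint union of $n$ smooth irreducible
curves;
\item[--] $\kc$ has $n$ irreducible components $\kc_1,\ldots,\kc_n$.
\end{enumerate}
This is definition 4.1.3 of \cite{D3}.\footnote{Properness is implicit in
\cite{D3}, where the Hilbert polynomials of the fibers are compared from 3.2
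on. It cannot be dropped: to a family of conics degenerating to a double line
one could add a disjoint copy of $\P_1\times(S\setminus\{P\})$.} For
$I\subset\{1,\ldots,n\}$ we put $\kc_I=\bigcup_{i\in I}\kc_i$, with its reduced
structure, and we denote by $I^c$ the complement of $I$.

An {\em $n$-star} is a reduced curve $\ks$ with a morphism $\tau:\ks\to S$,
having $n$ irreducible components $S_1,\ldots,S_n$, each mapped isomorphically
onto $S$, any two of which meet exactly at their point over $P$. This common
point is also denoted by $P$. The star is {\em oblate} if near $P$ it is a
subscheme of a smooth surface.

By a {\em family of smooth curves} we mean a flat proper morphism whose fibers
are smooth irreducible curves. Such a morphism is smooth.
\end{sub}

\begin{sub}{\em The main theorem --}
We will prove the following statement.
\end{sub}

\begin{subsub}\label{main}{\bf Theorem: 1 --} Let $\pi:\kc\to S$ be a
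fragmented deformation of $Y$. Then $\pi=\tau\circ\Pi$, where $\tau:\ks\to S$
is an oblate $n$-star and $\Pi:\kc\to\ks$ is a family of smooth curves with
$\Pi^{-1}(P)=C$. More precisely, there is a regular function $z$ on $\kc$ whose
restriction to each $\kc_i$ comes from a function $a_i$ on $S$, such that
\[\ks \ = \ \Big\{\prod_{i=1}^n(X-a_i)=0\Big\} \ \subset \ S\times\A^1 ,
\qquad \Pi=(\pi,z) .\]

{\bf 2 --} For every nonempty proper subset $I$ of $\{1,\ldots,n\}$, the ideal
sheaf of $\kc_I$ in $\kc$ is generated by $\prod_{i\in I}(z-a_i)$, and is
isomorphic to $\ko_{\kc_{I^c}}$.

{\bf 3 --} Conversely, if $\tau:\ks\to S$ is an oblate $n$-star and
$\Pi:\kc\to\ks$ is a family of smooth curves, then $\tau\circ\Pi$ is a
fragmented deformation of a primitive multiple curve of multiplicity $n$ with
support $\Pi^{-1}(P)$.

{\bf 4 --} A primitive multiple curve has a fragmented deformation if and only
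if it is simple.
\end{subsub}

Except for the explicit equations, this is due to Dr\'ezet. In \cite{D3}, part
1 is proposition 5.6.1 together with theorem 5.6.2, part 2 is theorem 4.3.7,
part 3 is 5.6.4, and part 4 is the content of 4.7.

\begin{sub}{\em Comparison with the earlier proof --}
The only earlier proof that we know is that of \cite{D3}, which rebuilds the
local rings of $\kc$ one component at a time. Part 2 comes first, by a double
induction and a computation of extension groups. The star is then obtained from
the gluing morphisms of 4.4, the basic elements of 4.6 and an inductive
description of oblate stars. Flatness needs a further induction, on filtrations
of the ideals of the star.

We work instead with the single ring $A=H^0(\ko_\kc)$. It has rank $n$ over
$S$, so it provides $n$ independent functions on $Y$. Since $\deg(L)=0$, each
of the $n$ graded pieces $\ko_C,L,\ldots,L^{n-1}$ of $\ko_Y$ accounts for at
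most one of them. So $L$ accounts for exactly one, which is the function $z$.
This count (proposition \ref{key}) replaces all the constructions just listed:
parts 1 and 2 follow from it by the fiberwise criterion of flatness. In the
language of \cite{EGA}, III, 7.8, it shows that $\pi$ is cohomologically flat
in dimension 0.

In \cite{D3} the existence statement of part 4 is deduced from the main theorem
of \cite{D2}, which is proved by induction on $n$ from the parametrization of
\cite{D1}. We use neither result. A simple curve is flat over
$\C[X]/(X^n)$, so the universal property of the Hilbert scheme applies to it
directly.

Several ingredients are taken from Dr\'ezet. The description of $\kc$ as a
local hypersurface and the Euler characteristic argument of \ref{comp} are
shortened forms of \cite{D3}, 3.2.3 and 3.2.4. The use of a curve in the
Hilbert scheme comes from \cite{D2}, and the idea of letting $n$ fibers of one
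family come together from \cite{D3}, 4.7.1. We prove all that we need, apart
from the textbook results stated in \ref{std}.
\end{sub}

\begin{sub}{\em Notation:}
Schemes are separated and of finite type over $\C$, and points are closed. The
germ $(S,P)$ is represented by a smooth irreducible affine curve $S=\spec(R)$,
which may be shrunk around $P$, and $t\in R$ generates the ideal of $P$. We
write $X$ for the coordinate of $\A^1$, and $Z_n=\spec(\C[X]/(X^n))$.
\end{sub}

\section{Preliminaries}

\Ssect{Standard results}{std}

\begin{enumerate}
\item[(a)] A regular local ring is factorial (\cite{Ma}, theorem 20.3).
\item[(b)] In a flat proper family over a connected base, the Euler
characteristic of the structure sheaf of the fibers is constant (\cite{EGA},
III, 7.9.4).
\item[(c)] If $f:V\to B$ is a family of smooth curves, then $f_*\ko_V=\ko_B$
(\cite{EGA}, III, 7.8.8).
\item[(d)] Let $B_0\to B_1\to B_2$ be local homomorphisms of noetherian local
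rings, and $\mathfrak m$ the maximal ideal of $B_0$. If $B_2$ is flat over
$B_0$ and $B_2/\mathfrak mB_2$ is flat over $B_1/\mathfrak mB_1$, then $B_2$ is
flat over $B_1$ (\cite{EGA}, IV, 11.3.10).
\item[(e)] If the normal bundle $N_C$ of a smooth curve $C\subset\P_r$
satisfies $H^1(N_C)=0$, the Hilbert scheme of $\P_r$ is smooth at $[C]$
(\cite{Ha}, theorem 1.1).
\end{enumerate}

The next lemma is also well known.

\begin{subsub}\label{emb}{\bf Lemma:} Let $V$ be a subscheme of a smooth
variety $W$, $x\in V$ and $e=\dim(T_xV)$. Then near $x$, $V$ is contained in a
smooth subvariety of $W$ of dimension $e$.
\end{subsub}

\begin{proof}
Choose $\dim(W)-e$ elements of the ideal of $V$ with independent differentials
at $x$, and take their zero scheme.
\end{proof}

\Ssect{Primitive multiple curves}{pmc}

A Cohen-Macaulay curve in a smooth surface is a divisor. So for every $x\in C$
we have $\ko_{Y,x}=Q/(y^n)$, where $Q$ is a regular local ring of dimension 2
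and $y$ is an equation of $C$. It follows that $\ki^k/\ki^{k+1}\simeq L^k$ for
$0\leq k<n$, and that the annihilator of $\ki^k$ is $\ki^{n-k}$. In particular,
$Y$ is simple if and only if $\ki$ is generated by one global section.

\begin{subsub}\label{flat}{\bf Lemma:} If $\zeta\in H^0(\ki)$ generates $\ki$,
the morphism $Y\to Z_n$ defined by $X\mapsto\zeta$ is flat, with closed fiber
$C$.
\end{subsub}

\begin{proof}
The ideals of $\Lambda=\C[X]/(X^n)$ are the $(X^k)\simeq\Lambda/(X^{n-k})$. The
natural map $(X^k)\otimes_\Lambda\ko_Y\to\ko_Y$ is thus the multiplication
$\zeta^k:\ko_Y/\ki^{n-k}\to\ko_Y$, which is injective. This proves flatness.
The closed fiber is defined by $(\zeta)=\ki$.
\end{proof}

\Ssect{Oblate stars}{obl}

\begin{subsub}\label{star}{\bf Lemma:} If $\tau:\ks\to S$ is an oblate
$n$-star, then $\tau$ is finite and flat of degree $n$, and
$\tau^{-1}(P)\simeq Z_n$.
\end{subsub}

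\begin{proof}
The first assertion holds because $\ks$ is reduced and each of its $n$
components is isomorphic to $S$ through $\tau$. So $\tau^{-1}(P)$ is a point of
length $n$. We have $\dim(T_P\ks)\leq 2$, and $dt$ is not zero on $T_PS_1$.
Hence the tangent space of $\tau^{-1}(P)$ has dimension at most 1, and
$\tau^{-1}(P)\simeq Z_n$.
\end{proof}

\section{Structure of fragmented deformations}

Let $\pi:\kc\to S$ be a fragmented deformation of $Y$, and
$\kc^*=\kc\setminus Y$.

\Ssect{The irreducible components}{comp}

The morphism $\pi$ is smooth on $\kc^*$, so $\kc^*$ is a smooth surface. Since
$t$ is not a zero divisor in $\ko_\kc$, the scheme $\kc$ is reduced and $\kc^*$
is dense in it. So the $\kc_i$ are surfaces, disjoint outside $Y$, and they
dominate $S$. Being integral and proper over $S$, they are flat and surjective
over $S$. Therefore each $\kc_i$ contains $C$, and for $s\neq P$ the $n$
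disjoint curves $\kc_{i,s}$ are the $n$ components of $\kc_s$.

\begin{subsub}\label{deg}{\bf Lemma:} Each $\kc_i\to S$ is a family of smooth
curves with fiber $C$ over $P$, and $\deg(L)=0$.
\end{subsub}

\begin{proof}
Let $x\in C$. As $Y$ is defined in $\kc$ by one equation, we have
$\dim(T_x\kc)\leq 3$, with equality because the surface $\kc$ is singular at
$x$. By lemma \ref{emb} and (a),
\[\ko_{\kc,x} \ = \ Q/(f_1\cdots f_n) ,\]
where $Q$ is a regular local ring of dimension 3 and $f_i\in\mathfrak m_Q$ is
an equation of $\kc_i$. Lift $t$ to $Q$. Since
$f_1\cdots f_n\in\mathfrak m_Q^2$ and $\dim(T_xY)=2$, we have
$t\notin\mathfrak m_Q^2$. So $Q/(t)$ is regular of dimension 2. In this
factorial ring $f_1\cdots f_n$ is an equation of $Y$, so it is a unit times
$y^n$, where the prime element $y$ is an equation of $C$. None of the $n$
factors $f_i$ is a unit, so each is a unit times $y$. This means that
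$\kc_{i,P}=C$, and proves the first assertion.

Now (b), applied to the $\kc_i$ and to $\kc$, gives for $s\neq P$
\[n\chi(\ko_C) \ = \ \chi(\ko_{\kc_s}) \ = \ \chi(\ko_Y) \ = \
\sum_{k=0}^{n-1}\chi(L^k) \ = \ n\chi(\ko_C)+\binom n2\deg(L) .\]
Hence $\deg(L)=0$.
\end{proof}

\Ssect{The global functions}{glob}

Let $A=H^0(\ko_\kc)$. Since $\kc$ is reduced and $\kc^*$ is the disjoint union
of the $\kc_i\cap\kc^*$, we get from (c)
\begin{equation}\label{rank}
A \ \subset \ \prod_{i=1}^nH^0(\ko_{\kc_i}) \ = \ R^n , \qquad
A[1/t] \ = \ H^0(\ko_{\kc^*}) \ = \ R[1/t]^n .
\end{equation}
So $A$ is a locally free $R$-module of rank $n$.

\begin{subsub}\label{key}{\bf Proposition:} There exists
$z=(a_1,\ldots,a_n)\in A$ whose restriction to $Y$ generates $\ki$. For any
such $z$ we have, after shrinking $S$,
\[A \ = \ R[z] \ \simeq \ R[X]\Big/\Big(\prod_{i=1}^n(X-a_i)\Big) .\]
The $a_i$ vanish at $P$, and take $n$ distinct values at every other point.
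\end{subsub}

\begin{proof}
The exact sequence $0\to\ko_\kc\xrightarrow{t}\ko_\kc\to\ko_Y\to 0$ embeds the
$n$-dimensional vector space $A/tA$ in $H^0(\ko_Y)$. On the other hand, a line
bundle of degree 0 on $C$ has $h^0\leq 1$, so the filtration by the powers of
$\ki$ gives
\[h^0(\ko_Y)\leq n , \qquad h^0(\ki^2)\leq n-2 .\]
Hence $A/tA=H^0(\ko_Y)$, and $h^0(\ki)=n-1>h^0(\ki^2)$. So some
$\zeta\in H^0(\ki)$ has a nonzero image in $H^0(L)$. This image vanishes
nowhere, because $\deg(L)=0$. By Nakayama's lemma $\zeta$ generates $\ki$. Let
$z\in A$ be a lifting of $\zeta$.

We have $\zeta^n=0$ and $\zeta^{n-1}\neq 0$, so $1,\zeta,\ldots,\zeta^{n-1}$
are linearly independent, and form a basis of $A/tA$. After shrinking $S$, the
elements $1,z,\ldots,z^{n-1}$ form a basis of $A$ over $R$. The monic
polynomial $\prod(X-a_i)$ has degree $n$ and vanishes at $z\in R^n$, which
gives the presentation of $A$.

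We have $a_i(P)=0$ because $z$ vanishes on $C$. If $s\neq P$, then by
\eqref{rank} the element $(a_1(s),\ldots,a_n(s))$ generates the algebra $\C^n$,
so its coordinates are distinct.
\end{proof}

\Ssect{The associated star}{assoc}

\begin{proof}[Proof of theorem \ref{main}, 1]
Let $\ks=\spec(A)$. By proposition \ref{key} it is the reduced union of the
graphs $S_i$ of the $a_i$ in the smooth surface $S\times\A^1$, and any two of
these graphs meet exactly at $(P,0)$. So $\ks$ is an oblate $n$-star. The
canonical morphism $\Pi:\kc\to\ks$ is $(\pi,z)$, and it is proper because $\pi$
is.

Over $S\setminus\{P\}$, $\Pi$ is the disjoint union of the families
$\kc_i\to S_i$. Over $P\in S$ it induces the morphism $Y\to Z_n$ defined by
$\zeta$, which is flat with closed fiber $C$ by lemma \ref{flat}. Since $\kc$
is flat over $S$, criterion (d), applied to
$\ko_{S,P}\to\ko_{\ks,P}\to\ko_{\kc,x}$, shows that $\Pi$ is flat at every
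point $x$ of $C$.
\end{proof}

\begin{subsub}{\bf Remark:} \rm
In \cite{D3}, 5.6, the functions on an open subset $U$ of the star associated
to $\kc$ are defined as those functions on the inverse image of $U$ whose
restriction to each $\kc_i$ comes from $S_i$. By (c) this condition always
holds. Since $\Pi_*\ko_\kc=\ko_\ks$, our $\ks$ and $\Pi$ are those of
\cite{D3}.

They are also unique (cf. \cite{D3}, 5.6.3). Let $\Pi':\kc\to\ks'$ be a flat
$S$-morphism to an oblate $n$-star. As $\ks'$ is affine, we have
$\Pi'=f\circ\Pi$ for a finite morphism $f:\ks\to\ks'$, which is flat because
$\Pi$ is faithfully flat. Both stars are connected and of degree $n$ over $S$,
so $f$ has degree 1, and is an isomorphism.
\end{subsub}

\begin{subsub}\label{conv} Converse -- \rm
We prove theorem \ref{main}, 3. Let $\Pi:\kc\to\ks$ be any family of smooth
curves over an oblate $n$-star, $C=\Pi^{-1}(P)$ and $\pi=\tau\circ\Pi$. By
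lemma \ref{star}, $\pi$ is flat and proper. The irreducible components of $\kc$
are the $n$ smooth connected surfaces $\Pi^{-1}(S_i)$, and for $s\neq P$ the
fiber $\kc_s$ is a disjoint union of $n$ fibers of $\Pi$.

The curve $Y=\kc_P$ is smooth over $\tau^{-1}(P)\simeq Z_n$, with closed fiber
$C$. So it is Cohen-Macaulay, and the ideal of $C$ in $Y$ is generated by the
inverse image $\zeta$ of $X$. We have $\zeta^n=0$, and $\zeta^{n-1}\neq 0$ by
flatness. Finally $\dim(T_xY)\leq\dim(T_xC)+1=2$ for every $x\in C$. By lemma
\ref{emb}, $Y$ is a primitive multiple curve of multiplicity $n$. \qed
\end{subsub}

\Ssect{Ideals of sub-deformations and spectrum}{ideals}

We return to the notation of \ref{glob}.

\begin{proof}[Proof of theorem \ref{main}, 2]
The reduced curve $\ks_I=\bigcup_{i\in I}S_i$ is defined in $S\times\A^1$ by
$F_I=\prod_{i\in I}(X-a_i)$, and $\ks$ is defined by $F_IF_{I^c}$. So we have
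an exact sequence
\[0\longrightarrow\ko_{\ks_{I^c}}\xrightarrow{\ F_I\ }\ko_\ks\longrightarrow
\ko_{\ks_I}\longrightarrow 0 .\]
Since $\Pi$ is smooth, $\Pi^{-1}(\ks_I)$ is reduced, hence equal to $\kc_I$,
and the same holds for $I^c$. Applying the exact functor $\Pi^*$ we obtain
\[0\longrightarrow\ko_{\kc_{I^c}}\xrightarrow{\ F_I(z)\ }\ko_\kc
\longrightarrow\ko_{\kc_I}\longrightarrow 0 . \qedhere\]
\end{proof}

\begin{subsub}\label{spectrum}{\bf Remark:} \rm
For $i\neq j$, let $p_{ij}$ be the smallest order of vanishing along
$C\subset\kc_i$ of a local function on $\kc_i\cup\kc_j$ which is zero on
$\kc_j$. These integers form the {\em spectrum} of $\kc$ (\cite{D3}, 4.3). The
ideal of $\kc_j$ is generated by $z-a_j$, whose restriction to $\kc_i$ is
$a_i-a_j$. So $p_{ij}$ is the order of vanishing of $a_i-a_j$ at $P$.
\end{subsub}

\section{Fragmented deformations of simple curves}

It remains to prove theorem \ref{main}, 4. If $Y$ has a fragmented deformation,
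then $\ki$ is generated by a global section (proposition \ref{key}), so $Y$ is
simple. From now on we suppose conversely that $Y$ is simple.

\Ssect{Embedding in a family of smooth curves}{hilb}

The following statement is the substantial implication of \cite{D2},
th\'eor\`eme 1.2.1.

\begin{subsub}\label{alg}{\bf Proposition:} There exist a smooth curve $T$, a
point $O\in T$ and a projective family of smooth curves $\kd\to T$ such that
$Y$ is isomorphic to the inverse image of the divisor $nO$.
\end{subsub}

\begin{proof}
Embed $Y$ in some $\P_r$ by a line bundle so ample that $H^1(\ko_C(1))=0$. By
the Euler sequence, $N_C$ is a quotient of $\ko_C(1)^{\oplus(r+1)}$, so
$H^1(N_C)=0$. By (e), the point $[C]$ has a smooth neighborhood $H$ in the
Hilbert scheme, over which the universal subscheme is a family of smooth
curves.

Lemma \ref{flat} makes $Y$ a closed subscheme of $\P_r\times Z_n$, flat over
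$Z_n$, with closed fiber $C$. So $Y$ is the inverse image of the universal
family by a morphism $Z_n\to H$. The graph of this morphism is a copy of $Z_n$
in the smooth variety $H\times\A^1$, supported at a point $O$. By lemma
\ref{emb} it lies on a smooth curve $T$, on which it is the divisor $nO$. We
take for $\kd$ the inverse image of the universal family by $T\to H$.
\end{proof}

\Ssect{Construction of the deformation}{constr}

\begin{proof}[End of the proof of theorem \ref{main}, 4]
After shrinking $T$, choose an \'etale morphism $\xi:T\to\A^1$ with $\xi(O)=0$.
Let $a_1,\ldots,a_n\in t\,\C[t]$ be distinct polynomials, for instance
$t,2t,\ldots,nt$. The scheme
\[\{(t,u_1,\ldots,u_n)\in\A^1\times T^n \ ; \ \xi(u_i)=a_i(t) \ \text{ for } \
1\leq i\leq n\}\]
is \'etale over the first factor $\A^1$. Let $(S,P)$ be its germ at
$(0,O,\ldots,O)$. The morphisms $u_i:S\to T$ send $P$ to $O$, and near $P$ no
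two of them agree at another point. So the sum of their graphs, a divisor of
the smooth surface $S\times T$, is an oblate $n$-star $\ks$. Each graph cuts
out the divisor $O$ on $\{P\}\times T$, so the fiber of $\ks$ over $P$ is $nO$.

Let $\kc=\kd\times_T\ks$. It is a family of smooth curves over $\ks$, and its
fiber over $P\in S$ is $\kd\times_TnO\simeq Y$. By \ref{conv}, $\kc\to S$ is a
fragmented deformation of $Y$.
\end{proof}

\begin{subsub}{\bf Remark:} \rm
This deformation is projective over $S$. In proposition \ref{key} we can take
for $z$ the inverse image of $\xi$, whose restriction to $\kc_i$ is the chosen
polynomial $a_i$. By \ref{spectrum} a spectrum depends only on finite jets of
the $a_i$. So every spectrum which occurs for some primitive multiple curve of
multiplicity $n$ occurs for every simple curve of that multiplicity. The
construction of \cite{D3}, 4.7, gives the case where all the $p_{ij}$,
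$i\neq j$, are equal to 1.
\end{subsub}

\begin{thebibliography}{9}

\bibitem{BF} B\u anic\u a, C., Forster, O. {\em Multiplicity structures on
space curves.} Contemporary Mathematics 58 (1986), 47--64.

\bibitem{BE} Bayer, D., Eisenbud, D. {\em Ribbons and their canonical
embeddings.} Trans. Amer. Math. Soc. 347 (1995), 719--756.

\bibitem{D1} Dr\'ezet, J.-M. {\em Param\'etrisation des courbes multiples
primitives.} Adv. Geom. 7 (2007), 559--612. arXiv:math/0605726.

\bibitem{D2} Dr\'ezet, J.-M. {\em Courbes multiples primitives et
d\'eformations de courbes lisses.} Ann. Fac. Sci. Toulouse Math. 22 (2013),
133--154. arXiv:1104.4868.

\bibitem{D3} Dr\'ezet, J.-M. {\em Fragmented deformations of primitive multiple
curves.} Cent. Eur. J. Math. 11 (2013), 2106--2137. We follow the numbering of
the revised text, arXiv:1210.3920.

\bibitem{D4} Dr\'ezet, J.-M. {\em Reducible deformations and smoothing of
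primitive multiple curves.} arXiv:1409.4175.

\bibitem{EGA} Grothendieck, A., Dieudonn\'e, J. {\em \'El\'ements de
g\'eom\'etrie alg\'ebrique}, III (seconde partie) and IV (troisi\`eme partie).
Publ. Math. IH\'ES 17 (1963) and 28 (1966).

\bibitem{Ha} Hartshorne, R. {\em Deformation theory.} Graduate Texts in
Mathematics 257, Springer (2010).

\bibitem{Ma} Matsumura, H. {\em Commutative ring theory.} Cambridge Studies in
Advanced Mathematics 8, Cambridge University Press (1986).

\end{thebibliography}

\end{document}
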